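\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Pp}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\ONE}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Rare transitions along heteroclinic chains in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a flow in $\R^d$ perturbed by white noise of small magnitude $\e$, we study the probability of visiting a prescribed finite sequence of hyperbolic equilibria, with constraints on the exit times and locations. If the flow is analytic and the equilibria are analytically linearizable with real diagonal linear parts, we prove that this probability either decays faster than every power of $\e$ or is equivalent to $c\,\e^{\theta}(\log\e^{-1})^k$. The dimension, the Morse indices, and the tangencies between invariant manifolds are arbitrary. With smooth linearizations, the same holds near any given sequence of connecting orbits. We also prove a large deviation principle at speed $\log\e^{-1}$, compute the rate function for planar and Lotka--Volterra type networks, and show that the logarithmic factor does occur in dimension three.
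\end{abstract}

\section{Introduction}

Let a diffusion on the line with noise of magnitude $\e$ start at distance $O(\e)$ from a repelling zero of its drift, with expansion rate $\lambda$. Bakhtin and Pajor-Gyulai proved in \cite{BPG19}, and again by elementary means in \cite{BPG18}, that its exit time $\tau$ from a fixed interval satisfies
\begin{equation}\label{eq:old}
\Pp\Big(\tau>\frac{\alpha}{\lambda}\log\frac1\e\Big)=c\,\e^{\alpha-1}(1+o(1)),\qquad \alpha>1,
\end{equation}
sharpening an estimate of Mikami \cite{Mik95}.

Their motivation came from heteroclinic networks, i.e., collections of hyperbolic equilibria joined by orbits. The routes that a diffusion typically takes through such a network were found in \cite{Bak11}, \cite{AB11}, following Kifer's work \cite{Kif81} on a single saddle. The long-term behavior depends on the remaining, atypical routes. Section~6 of \cite{BPG18} argues heuristically that these are made possible by long stays near saddles and that their probabilities are asymptotic to powers of $\e$. It leaves open the problem of finding and proving a general statement of this kind.

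Two cases have been settled since. Bakhtin and Chen \cite{BC21a}, \cite{BC21b} treated long exit times and atypical exit locations for one repelling equilibrium in $\R^d$ with simple real spectrum. The work closest to ours is that of Bakhtin, Chen, and Pajor-Gyulai \cite{BCPG22} on planar networks. They consider a chain of connections that runs along the boundary of a cell and then leaves it. They show that the probability of following it either is equivalent to $c\,\e^\theta$, with an explicit $\theta\ge0$, or decays faster than every power, and they expect a similar picture in higher dimensions. In the plane, the distance to the network is described by a single scaling exponent. For $d\ge3$, several unstable directions compete, connections come in families, and the invariant manifolds of consecutive equilibria can touch in complicated ways.

In this paper we obtain precise asymptotics in every dimension, for arbitrary finite sequences of linearizable equilibria with real diagonal linear parts, and with no transversality assumptions. The general law turns out to be $c\,\e^\theta(\log\e^{-1})^k$. The logarithm cannot be omitted, even for $d=3$ and one-dimensional unstable manifolds.

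\bigskip

We now describe the setting. Let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ be $C^\infty$, with $\sigma$ invertible everywhere. Let $(S^t)$ be the flow of $b$, and consider
\begin{equation}\label{eq:SDE}
dX_t=b(X_t)\,dt+\e\sigma(X_t)\,dW_t .
\end{equation}
The process will be stopped before it leaves a bounded set, so no growth conditions are needed. Throughout the paper,
\[
L=\log\e^{-1}.
\]
We write $O(\e^\infty)$ for a quantity that is $O(\e^N)$ for every $N$. The positive constants $c,C$ do not depend on $\e$ and may change from line to line.

A \emph{box} is a bounded open set $D$ together with a $C^\infty$ diffeomorphism $f$, defined near $\bar D$, that maps $D$ onto
\[
Q=\{z=(z^u,z^s)\in\R^{d_u}\times\R^{d-d_u}:\ |z^u|<1,\ |z^s|<1\},\qquad 1\le d_u\le d,
\]
and maps $b$ to a linear field $Az=(A^uz^u,A^sz^s)$ such that
\begin{equation}\label{eq:adapted}
\langle A^uz^u,z^u\rangle\ge c|z^u|^2,\qquad \langle A^sz^s,z^s\rangle\le -c|z^s|^2 .
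\end{equation}
Its \emph{exit face} is $\partial_+Q=\{|z^u|=1,\ |z^s|<1\}$.

A \emph{chain} consists of boxes $(D_i,f_i,Q_i,A_i)$, $i=1,\dots,n$, and compact sets $\Sigma_0\subset Q_1$ and $\Sigma_i\subset\partial_+Q_i$ such that $f_i^{-1}(\Sigma_i)\subset D_{i+1}$ for $1\le i<n$. The same equilibrium may occur several times. The \emph{transition maps}
\[
g_i=f_{i+1}\circ f_i^{-1}
\]
are defined near $\Sigma_i$. We start the diffusion at $X_0=f_1^{-1}(x_\e)$, where $x_\e\in\Sigma_0$, and set
\[
\tau_0=0,\qquad \tau_i=\inf\{t\ge\tau_{i-1}:X_t\notin D_i\},\qquad T_i=\tau_i-\tau_{i-1},\qquad Y_i=f_i(X_{\tau_i}).
\]
We say that $X$ \emph{follows the chain} if $Y_i\in\Sigma_i$ for all $i$. In that case its \emph{record} is
\[
\omega_\e=(T_1,Y_1,\dots,T_n,Y_n)\in\Omega=\prod_{i=1}^n\big((0,\infty)\times\Sigma_i\big).
\]
For $E\subset\Omega$, the event $\{\omega_\e\in E\}$ includes the requirement that $X$ follows the chain.

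Some restriction on the events is necessary. A subset of a Euclidean space is called \emph{definable} if it is obtained by finitely many Boolean operations, products and projections from semialgebraic sets, graphs of real analytic functions restricted to compact cubes, and graphs of the powers $x\mapsto x^r$, $x>0$, $r\in\R$. This is the structure $\R_{\rm an}^{\R}$ of \cite{Mil94}. A map is definable if its graph is. We call a family of sets $E_\e\subset\Omega$ \emph{tame} if
\[
\{(\e,e^{-T_1},y_1,\dots,e^{-T_n},y_n):\ (T_1,y_1,\dots,T_n,y_n)\in E_\e\}
\]
is definable. For example, one can require $y_i$ to lie in given subanalytic subsets of $\Sigma_i$, and add any finite number of conditions such as $\sum_i c_iT_i>\alpha L+t$ or $|y_i-y_i^*|\le\e^\beta$.

\begin{theorem}\label{thm:main}
Consider a chain with diagonal matrices $A_i$, a definable curve $\e\mapsto x_\e\in\Sigma_0$, and a tame family $E_\e$. Assume one of the following:
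\begin{itemize}
\item[\rm(A)] each $g_i$ is real analytic near $\Sigma_i$;
\item[\rm(B)] there are $\beta>0$ and $y_i^*\in\Sigma_i$ such that $|y_i-y_i^*|\le\e^\beta$ on $E_\e$ for all $i<n$.
\end{itemize}
Then either $\Pp(\omega_\e\in E_\e)=O(\e^\infty)$, or there are $c_*>0$, $\theta\ge0$ and an integer $k\ge0$ such that
\begin{equation}\label{eq:main}
\Pp(\omega_\e\in E_\e)=c_*\,\e^{\theta}\Big(\log\frac1\e\Big)^{k}(1+o(1)),\qquad \e\downarrow0 .
\end{equation}
Neither the alternative that holds nor the numbers $\theta,k$ depend on $\sigma$. In case \eqref{eq:main}, the law of $(T_i/L,Y_i)_{i\le n}$ conditioned on $\{\omega_\e\in E_\e\}$ converges weakly.
\end{theorem}

The exponents are organized by an action functional. We call a function on $\R^n$ \emph{piecewise affine} if $\R^n$ can be split into finitely many polyhedra, each given by finitely many strict or weak linear inequalities, on each of which it is affine or identically $+\infty$.

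\begin{theorem}\label{thm:LDP}
Suppose that the $A_i$ are diagonal, that $x_\e$ and the $\Sigma_i$ are definable, and that {\rm(A)} holds. Then the distributions of $(T_1/L,\dots,T_n/L)$, restricted to the event that $X$ follows the chain, satisfy a large deviation principle with speed $L$. The rate function is good, piecewise affine, and independent of $\sigma$.
\end{theorem}

\begin{remark}\label{rem:boxes}
Suppose the flow is complete. If $b$ is linearizable near a hyperbolic equilibrium $p$ that is not a sink, then a linear change of coordinates gives a small box $(D,f)$ around $p$. For $t>0$, the pair $(S^{-t}D,f\circ S^t)$ is also a box, and these boxes exhaust the stable manifold of $p$. Hence every finite sequence of connecting orbits between such equilibria is covered by a chain. Smooth linearizations exist for nonresonant spectra \cite{Ste58}. If $b$ is analytic, then analytic linearizations exist for Lebesgue almost every real spectrum \cite{Sie52}, and then (A) holds.
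\end{remark}

\begin{remark}\label{rem:1d}
Suppose all unstable manifolds are one-dimensional, each $\Sigma_i$, $i<n$, is a small neighborhood of a point $y_i^*=(\pm1,0)$ with $g_i^u(y_i^*)=0$, and $|x^u_\e|\le\e^\alpha$ for some $\alpha>0$. Then imposing (B) with a small $\beta$ changes probabilities only by $O(\e^\infty)$, see the end of Section~\ref{sec:main}. So no analyticity is needed for such chains, and in particular for planar chains of saddles with an arbitrary sequence of turns. For the cell escapes considered in \cite{BCPG22}, that paper gives more: it needs only finitely many derivatives and shows that $k=0$.
\end{remark}

\begin{remark}
The number of boxes is fixed, and we do not study invariant distributions here. Complex eigenvalues rotate the exit point by an angle proportional to $L$, so \eqref{eq:main} should not be expected for them. The Gaussian approximation \eqref{eq:kicks} below does hold for all $A_i$ satisfying \eqref{eq:adapted}.
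\end{remark}

The proof has two parts. First, we replace the white noise by finitely many kicks: in each box, one in the unstable directions at the entrance and one in the stable directions at the exit. Such a description is familiar for typical trajectories \cite{SH90}, \cite{ASK03}, \cite{Bak11}. We prove it with a small \emph{relative} error, uniformly over all events of polynomial probability. To this end we compare the transition density with the Gaussian one computed along the orbit that has the stable coordinate of the initial point and the unstable coordinate of the terminal point. This parametrization of orbits is due to Shilnikov \cite{Shi67}, and chains of such orbits with jumps appear in Lin's method \cite{Lin90}. The comparison is one application of It\^o's formula, and it needs neither Malliavin calculus nor an iteration in time.

Second, the kicks that produce a given event form a definable set, and we need the asymptotics of its volume. Here we follow the method of Lion and Rolin \cite{LR98} for subanalytic sets, see also \cite{CLR00}. We give the argument in full because irrational exponents are essential in our problem.

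In Section~\ref{sec:main}, we state these two intermediate results and deduce Theorems~\ref{thm:main} and~\ref{thm:LDP}. Section~\ref{sec:density} deals with the transition density, Section~\ref{sec:exit} with the exit distribution, and Section~\ref{sec:volumes} with volumes. In Section~\ref{sec:networks}, we compute the action explicitly for planar and Lotka--Volterra type networks, give an example with logarithmic factors, and apply the main theorem to gradient flows.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:LDP}}\label{sec:main}

We begin with a single box. Let $a$ be the diffusion matrix in its chart, $a\circ f=Df\,\sigma\sigma^*Df^*$, and let $\psi(\Gamma,\cdot)$ be the centered Gaussian density with covariance $\Gamma$. For $x,y\in\bar Q$ and $0\le t\le T$, set
\begin{equation}\label{eq:gamma}
\gamma_t=\big(e^{(t-T)A^u}y^u,\ e^{tA^s}x^s\big)\in\bar Q,\qquad B_t=\diag\big(e^{-tA^u},\ e^{(T-t)A^s}\big).
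\end{equation}
We define the following functions of $(x,T,y)$:
\begin{equation}\label{eq:G}
\begin{gathered}
M=B_Ty-B_0x=\big(e^{-TA^u}y^u-x^u,\ y^s-e^{TA^s}x^s\big),\\
\Gamma=\int_0^TB_t\,a(\gamma_t)B_t^*\,dt,\qquad G=\det B_T\cdot\psi(\e^2\Gamma,M).
\end{gathered}
\end{equation}
Thus $\gamma$ is an orbit of the linear flow, and $M$ consists of the jump from $x$ to $\gamma_0$ and the jump from $\gamma_T$ to $y$.

\begin{lemma}\label{lem:G}
Fix $T_*>0$. For $T\ge T_*$, we have $cI\le\Gamma\le CI$, and $\Gamma$ extends to a continuous function of $(x,e^{-T},y)\in\bar Q\times[0,e^{-T_*}]\times\bar Q$. If two triples with $T,T'\ge T_*$ are at distance $O(\e^{3/2})$, then
\begin{equation}\label{eq:G-stable}
G(x',T',y')=(1+O(\e^{1/3}))\,G(x,T,y)+O(e^{-cL^4}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:adapted}, $\|e^{-tA^u}\|$ and $\|e^{tA^s}\|$ are at most $e^{-ct}$. Hence $B_t$ and $\partial_TB_t$ are $O(e^{-ct}+e^{-c(T-t)})$, and the derivatives of $\gamma_t$ in $(x,T,y)$ are bounded. So $M$ and $\Gamma$ are bounded and uniformly Lipschitz. The lower bound follows from $\Gamma\ge c\int_0^TB_tB_t^*dt$. As $T\to\infty$, the off-diagonal blocks of $\Gamma$ are $O(Te^{-cT})$, and the diagonal ones converge uniformly to
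\[
\int_0^\infty e^{-tA^u}a^{uu}(0,e^{tA^s}x^s)\,(e^{-tA^u})^*dt,\qquad
\int_0^\infty e^{tA^s}a^{ss}(e^{-tA^u}y^u,0)\,(e^{tA^s})^*dt .
\]
If $|M|\le\e L^2$ for one of the two triples, then the two values of $\log G$ differ by $O(\e^{1/2}L^2)$. Otherwise both values of $G$ are $O(e^{-cL^4})$.
\end{proof}

Our first intermediate result is a local limit theorem for the exit time $\tau$ from $D$ and the exit point $Y=f(X_\tau)$. The matrix $A$ need not be diagonal. We write $dy$ for the surface measure on $\partial_+Q$, which is the counting measure if $d=1$.

\begin{theorem}\label{thm:local}
Let $K\subset Q$ be compact and let $T_*>0$ be small enough. Uniformly in $x=f(X_0)\in K$ and in Borel functions $\varphi:(0,\infty)\times\partial Q\to[0,1]$,
\[
\E\varphi(\tau,Y)=(1+O(\e^{1/3}))\int_{T_*}^{L^2}\!\!\int_{\partial_+Q}\varphi(T,y)\,\langle A^uy^u,y^u\rangle\,G(x,T,y)\,dy\,dT+O(\e^\infty).
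\]
\end{theorem}

The proof is given in Section~\ref{sec:exit}. Now consider any chain, and write $x_1=x_\e$ and $x_{i+1}=g_i(y_i)$. These points stay in compact subsets of the corresponding $Q_i$. Applying Theorem~\ref{thm:local} and the strong Markov property $n$ times, we obtain, uniformly in Borel sets $E\subset\Omega$,
\begin{equation}\label{eq:chain}
\Pp(\omega_\e\in E)=(1+O(\e^{1/3}))\int_{E}\prod_{i=1}^n\ONE_{\{T_*\le T_i\le L^2\}}\langle A_i^uy_i^u,y_i^u\rangle\,G_i(x_i,T_i,y_i)\,dy_i\,dT_i+O(\e^\infty).
\end{equation}

We pass to the variables $\xi_i=\e^{-1}M_i(x_i,T_i,y_i)\in\R^d$, which we call \emph{kicks}. The record is recovered from $\xi=(\xi_1,\dots,\xi_n)$ step by step:
\begin{equation}\label{eq:recursion}
w_i=x_i^u+\e\xi_i^u,\qquad |e^{T_iA_i^u}w_i|=1,\qquad y_i=\big(e^{T_iA_i^u}w_i,\ e^{T_iA_i^s}x_i^s+\e\xi_i^s\big).
\end{equation}
By \eqref{eq:adapted}, the middle equation has a unique solution $T_i>0$ if $0<|w_i|<1$. Let $K_\e(E)\subset\R^{nd}$ be the set of $\xi$ for which this procedure is defined and produces a point of $E$. This set does not depend on $\sigma$.

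For fixed $x$, the map $(T,y)\mapsto M$ is injective with Jacobian $\langle A^uy^u,y^u\rangle\det B_T$. Therefore
\[
\langle A^uy^u,y^u\rangle\, G\,dy\,dT=\psi(\Gamma,\xi)\,d\xi .
\]
The region $|\xi|>L$ contributes $O(e^{-cL^2})$ to \eqref{eq:chain}. For $|\xi|\le L$, the condition $T_i\ge T_*$ holds automatically if $T_*$ is small. Given the earlier kicks, the condition $T_i>T$ confines $\xi_i^u$ to a ball of radius $\e^{-1}e^{-cT}$, so the restriction $T_i\le L^2$ can be dropped. We arrive at
\begin{equation}\label{eq:kicks}
\begin{gathered}
\Pp(\omega_\e\in E)=(1+O(\e^{1/3}))\,J(\e,L)+O(\e^\infty),\\
J(\e,R)=\int_{K_\e(E)\cap\{|\xi|\le R\}}\prod_{i=1}^n\psi\big(\Gamma_i(x_i,T_i,y_i),\xi_i\big)\,d\xi .
\end{gathered}
\end{equation}
The same confinement gives, for every large fixed $t$,
\begin{equation}\label{eq:tight}
\Pp(X\text{ follows the chain},\ T_i>tL)\le CL^{nd}\e^{ct-1}+O(\e^\infty).
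\end{equation}
Set $V(\e,R)=\Leb\{\xi\in K_\e(E):|\xi|\le R\}$. By Lemma~\ref{lem:G}, for each fixed $R$ there is $c_R>0$ such that, for small $\e$,
\begin{equation}\label{eq:two-sided}
c_RV(\e,R)\le J(\e,R)\le J(\e,L)\le C\sum_{j=1}^{\lceil L\rceil}e^{-cj^2}V(\e,j).
\end{equation}

Our second intermediate result concerns these volumes. Call a function of $\e$ \emph{regular} if it is equivalent to $c\,\e^\theta L^k$ for some $c>0$, $\theta\in\R$ and integer $k\ge0$. Finite sums of regular functions are regular. Also, suppose that for every $\delta>0$ a function $F$ is, for small $\e$, within a factor $e^{\pm\delta}$ of a regular function. Then $F$ is regular: the pair $(\theta,k)$ cannot depend on $\delta$, and the upper and lower limits of $F/(\e^\theta L^k)$ differ by at most the factor $e^{2\delta}$.

A family of sets $K_r\subset\R^N$ is called definable if $\{(r,\xi):\xi\in K_r\}$ is.

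\begin{proposition}\label{prop:volumes}
Let $K_\e\subset\R^N$ be a definable family, and let $V(\e,R)=\Leb\{\xi\in K_\e:|\xi|\le R\}$.
\begin{itemize}
\item[\rm(a)] For each $R$, the function $V(\cdot,R)$ is regular or vanishes for all small $\e$.
\item[\rm(b)] There are $R_0,C,c>0$ such that $V(\e,R)\le CR^CV(\e,R_0)$ for all small $\e$ and all $R\in[R_0,\e^{-c}]$.
\item[\rm(c)] If a definable family $K_{\e,r}$ depends also on $r\in(0,\infty)^m$, then
\[
\lim_{\e\downarrow0}\frac{\log\Leb\{\xi\in K_{\e,(\e^{\alpha_1},\dots,\e^{\alpha_m})}:\ |\xi|\le\e^{-\beta}\}}{\log\e}
\]
exists in $\R\cup\{+\infty\}$ and is a piecewise affine function of $(\alpha,\beta)$.
\end{itemize}
\end{proposition}

We prove this in Section~\ref{sec:volumes}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (A) first. Since $A_i$ is diagonal, the nonzero entries of $e^{T_iA_i}$ are powers of $e^{-T_i}$. The restriction of $g_i$ to a finite union of small cubes covering $\Sigma_i$ is definable. So $x_i$, $e^{-T_i}$ and $y_i$ in \eqref{eq:recursion} are definable functions of $(\e,\xi)$, and the family $K_\e(E_\e)$ is definable. Take $R_0$ from Proposition~\ref{prop:volumes}(b).

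If $V(\e,R_0)=0$ for small $\e$, then $V(\e,L)=0$ by (b), and the probability is $O(\e^\infty)$ by \eqref{eq:kicks}.

Otherwise $V(\cdot,R_0)$ is regular. For integer $R\ge R_0$, part (b) and \eqref{eq:two-sided} give
\begin{equation}\label{eq:tail}
0\le J(\e,L)-J(\e,R)\le C\,V(\e,R_0)\sum_{j>R}j^Ce^{-cj^2}\le\delta_R\,J(\e,R),
\end{equation}
where $\delta_R\to0$ as $R\to\infty$. Fix $R$. By Lemma~\ref{lem:G}, the integrand of $J(\e,R)$ is a positive continuous function of $(x_i,e^{-T_i},y_i,\xi_i)_{i\le n}$ on a compact set. It is therefore within a factor $e^{\pm\delta}$ of a function that is constant on the cubes of a fine grid. The preimages of these cubes in the space of kicks are definable families. By (a), $J(\cdot,R)$ is within a factor $e^{\pm\delta}$ of a regular function for every $\delta$, so it is regular. By \eqref{eq:tail}, so is $J(\e,L)$, and \eqref{eq:main} follows. Moreover,
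\begin{equation}\label{eq:geometric}
\e^\theta L^k\asymp V(\e,R_0),
\end{equation}
and the right-hand side does not involve $\sigma$.

Now assume (B). Replace each $g_i$ by its Taylor polynomial at $y_i^*$ of degree at least $2/\beta$. On $E_\e$, this changes $x_{i+1}$ by $O(\e^2)$. By \eqref{eq:G-stable} and the bound $G=O(\e^{-d})$, formula \eqref{eq:chain} with $E=E_\e$ remains true after the replacement. The passage from \eqref{eq:chain} to \eqref{eq:kicks} used only that the $x_i$ stay in compact subsets of the $Q_i$. The new transition maps are polynomial, so the argument above applies.

Finally, intersect $E_\e$ with the condition that $(T_i/L,y_i)_{i\le n}$ lies in a given rectangle. The result is again a tame family. In case \eqref{eq:main}, the conditional probability of the rectangle is thus either $O(\e^\infty)$ or a bounded ratio of regular functions, so it has a limit. The conditional laws are tight by \eqref{eq:tight}, hence they converge.
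\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
For $\alpha,\alpha'\in\R^n$, consider the event that $X$ follows the chain and $\alpha_i<T_i/L<\alpha_i'$ for all $i$. Let $\theta(\alpha,\alpha')$ be its exponent from Theorem~\ref{thm:main}, with the value $+\infty$ for the first alternative. The sets of kicks with $r_i'<e^{-T_i}<r_i$ form a definable family with parameters $(\e,r,r')$. By \eqref{eq:geometric} and Proposition~\ref{prop:volumes}(b), $\theta(\alpha,\alpha')$ is the limit as $\beta\downarrow0$ of the function in Proposition~\ref{prop:volumes}(c) for this family.

A one-sided limit of a piecewise affine function in one variable is piecewise affine in the others. So $\theta$ is piecewise affine, and so is
\[
I(t)=\lim_{\delta\downarrow0}\theta\big((t_i-\delta)_{i\le n},(t_i+\delta)_{i\le n}\big).
\]
Since the exponents exist on a base of the topology, the weak large deviation principle with rate function $I$ holds by \cite[Theorem~4.1.11]{DZ98}. Estimate \eqref{eq:tight} gives exponential tightness, so the full principle holds and $I$ is good.
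\end{proof}

It remains to justify Remark~\ref{rem:1d}. By \eqref{eq:kicks}, we may assume that $|\xi|\le L$. If $|x_i^u|$ is bounded by a positive power of $\e$, then so is $|w_i|$, and $T_i\ge cL$. Then $|y_i-y_i^*|=|y_i^s|$ and $|x_{i+1}^u|\le C|y_i^s|$ are also bounded by positive powers of $\e$. The claim follows by induction.

\section{Linear drift with multiplicative noise}\label{sec:density}

Fix a box. Until the exit time, the process $Z=f(X)$ has the law of the solution of
\begin{equation}\label{eq:Z}
dZ_t=AZ_t\,dt+\e^2\tilde b(Z_t)\,dt+\e\,a^{1/2}(Z_t)\,dW_t ,
\end{equation}
where $\tilde b$ is the It\^o correction. We extend $a$ and $\tilde b$ smoothly to $\R^d$, so that $a$ is positive definite everywhere, and $a=I$, $\tilde b=0$ outside a compact set. From now on, $Z$ solves \eqref{eq:Z} for all times, and $p_t(x,y)$ is its transition density.

We will use the exponential martingale inequality: if a continuous martingale $N$ starts at $0$ and $\langle N\rangle\le v$, then $\Pp(\sup|N|\ge r)\le2e^{-r^2/(2v)}$. We also need two classical estimates for parabolic equations, see \cite{Fri64}.

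First, on the time interval $[0,1]$, the process $\e^{-1}e^{-tA}Z_t$ is a uniformly elliptic diffusion whose coefficients are bounded and Lipschitz uniformly in $\e$. The Gaussian upper bound for its density reads
\begin{equation}\label{eq:gauss}
p_t(x,y)\le C(\e^2t)^{-d/2}\exp\Big(-c\,\frac{|e^{-tA}y-x|^2}{\e^2t}\Big),\qquad 0<t\le1 .
\end{equation}
In particular, $p_t\le C\e^{-d}$ for all $t$ bounded away from zero.

Second, after dilating space and time by $\e^{-2}$, the forward equation near $\bar Q$ becomes uniformly parabolic with uniformly smooth coefficients. By the local Schauder estimates, for $t$ bounded away from zero,
\begin{equation}\label{eq:schauder}
|\nabla_yp_t(x,y)|+|\nabla_y^2p_t(x,y)|\le\e^{-C},\qquad y\in 2Q.
\end{equation}
The same bound holds for the density of the process killed on $\partial Q$, up to any compact part of the exit face.

\begin{lemma}\label{lem:density}
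Fix $T_*>0$. Uniformly in $x,y\in\bar Q$ and $T\in[T_*,L^2]$,
\[
p_T(x,y)=(1+O(\e L^9))\,G(x,T,y)+O(e^{-cL^3}).
\]
\end{lemma}

\begin{proof}
Fix $x,T,y$, and let $Z_0=x$. As in the parametrix method, we apply It\^o's formula to a Gaussian kernel with frozen coefficients. Here they are frozen along $\gamma$. Let $\kappa=e^{-L^3}$, and for $0\le t\le T$ set
\begin{gather*}
R_t=B_Ty-B_tZ_t,\qquad \Gamma_t=\kappa B_TB_T^*+\int_t^TB_r\,a(\gamma_r)B_r^*\,dr,\\
U_t=\det B_T\cdot\psi(\e^2\Gamma_t,R_t),\qquad \zeta_t=\e^{-1}\Gamma_t^{-1/2}R_t .
\end{gather*}
We have $U_T=\psi(\e^2\kappa I,y-Z_T)$ and $R_0=M$. So \eqref{eq:gauss}, \eqref{eq:schauder} and Lemma~\ref{lem:G} give
\begin{equation}\label{eq:ends}
\E U_T=p_T(x,y)+O(\e^{-C}\kappa^{1/2}),\qquad U_0=G(x,T,y)+O(\e^{-d}\kappa).
\end{equation}
It remains to compare $\E U_T$ with $U_0$.

Since $\dot B_t=-B_tA$, we have $dR_t=-B_t(\e a^{1/2}(Z_t)dW_t+\e^2\tilde b(Z_t)dt)$. By It\^o's formula and the heat equation for $\psi$, the process $U$ is a martingale plus $\int_0^t H_r\,dr$, where
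\[
H_t=\e^2\det B_T\Big(\tfrac12\tr\big[(a(Z_t)-a(\gamma_t))\,B_t^*\,\nabla^2\psi\,B_t\big]-\langle\tilde b(Z_t),B_t^*\nabla\psi\rangle\Big)
\]
and the derivatives of $\psi$ are evaluated at $(\e^2\Gamma_t,R_t)$. The stochastic integral is a true martingale because its integrand is bounded for fixed $\e$.

Put $m_t=\kappa+\min(1,T-t)$. From $B_r=B_te^{-(r-t)A}$ we get $\Gamma_t\ge c\,m_tB_tB_t^*$, i.e., $\|\Gamma_t^{-1/2}B_t\|^2\le C/m_t$. Therefore
\begin{equation}\label{eq:H}
|H_t|\le\frac{C}{m_t}\big(\e+\min(1,|Z_t-\gamma_t|)\big)(1+|\zeta_t|^2)\,U_t .
\end{equation}

The two components of $Z_t-\gamma_t$ are small for different reasons. The stable one is controlled by the past. By Duhamel's formula,
\[
Z_t^s-\gamma_t^s=\int_0^te^{(t-r)A^s}\big(\e a^{1/2}(Z_r)dW_r+\e^2\tilde b(Z_r)dr\big)^s ,
\]
so $\Pp(|Z_t^s-\gamma_t^s|>\e L^2)\le Ce^{-cL^4}$ for each $t$. The unstable one is controlled by the weight $U_t$. Indeed, $\gamma_t^u-Z_t^u=e^{tA^u}R_t^u$, where $R_t=\e\Gamma_t^{1/2}\zeta_t$, and
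\[
\big\|e^{tA^u}\Gamma_t^{uu}(e^{tA^u})^*\big\|\le\kappa+C\int_t^Te^{-c(r-t)}dr\le C .
\]
Hence $|Z_t^u-\gamma_t^u|\le C\e|\zeta_t|$.

On the event $\{|\zeta_t|\le L^2,\ |Z_t^s-\gamma_t^s|\le\e L^2\}$, estimate \eqref{eq:H} thus gives $|H_t|\le C\e L^6U_t/m_t$. On its complement we use $m_t\ge\kappa$ and $U_t\le(\e^2\kappa)^{-d/2}e^{-|\zeta_t|^2/2}$, and find that the contribution to $\E|H_t|$ is at most $e^{CL^3-cL^4}$. Consequently,
\[
\Big|\frac{d}{dt}\E U_t\Big|\le\frac{C\e L^6}{m_t}\,\E U_t+e^{-cL^4}.
\]
Since $\int_0^Tdt/m_t\le CL^3$, Gronwall's inequality gives $\E U_T=(1+O(\e L^9))U_0+O(e^{-cL^4})$. Together with \eqref{eq:ends}, this proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:exit}

Choose $r<1$ with $K\subset rQ$, and let $T_*$ be so small that $r\|e^{tA^u}\|<1$ for $t\le T_*$. Let $F=\{y\in\partial_+Q:|y^s|\le r\}$. We apply Duhamel's formula and the exponential martingale inequality on each unit time interval. This shows that, uniformly in $x\in K$,
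\begin{equation}\label{eq:good}
\Pp\Big(\tau>T_*,\ \sup_{t\le L^2}|Z_t^s|\le r\Big)=1-O(e^{-c/\e^2}).
\end{equation}
Since $\det B_T\le e^{-cT}$, Lemma~\ref{lem:density} gives
\[
\Pp(\tau>L^2)\le\int_Qp_{L^2}(x,y)\,dy=O(\e^\infty).
\]
For $y\in\partial_+Q\setminus F$, we have $|M|\ge c$ and so $G=O(\e^\infty)$. It is therefore enough to prove that the density $\pi$ of $(\tau,Z_\tau)$ satisfies
\begin{equation}\label{eq:goal}
\pi(T,y)=(1+O(\e^{1/3}))\,\langle A^uy^u,y^u\rangle\,G(x,T,y)+O(\e^\infty)
\end{equation}
uniformly in $x\in K$, $T\in[T_*,L^2]$ and $y\in F$.

Let $q_t(x,z)$ be the transition density of $Z$ killed on $\partial Q$. As in the formal theory \cite{MS77}, killing is felt only in a boundary layer of width $\e^2$. We work at the intermediate scale
\[
h=\e^{3/2}.
\]

\begin{lemma}\label{lem:killing}
Fix $c_1>0$. Uniformly in $x\in K$, $T\le L^2$, and $z$ with $|z^u|\le1-c_1h$ and $|z^s|\le(1+r)/2$,
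\[
0\le p_T(x,z)-q_T(x,z)\le Ce^{-c\e^{-1/2}} .
\]
\end{lemma}

\begin{proof}
The difference equals $\E[p_{T-\tau}(Z_\tau,z);\ \tau<T]$. Let $y\in\partial Q$. If $|y^s|=1$, then $|y-z|\ge c$, so $p_t(y,z)\le C\e^{-d}$ for all $t>0$ by \eqref{eq:gauss}. By \eqref{eq:good}, such exit points contribute $O(e^{-c/\e^2})$.

Let $|y^u|=1$. For $t\le1$, we have $|e^{-tA}z-y|\ge1-e^{-ct}(1-c_1h)\ge c(t+h)$. Since $(t+h)^2/t\ge2h+h^2/t$, estimate \eqref{eq:gauss} gives $p_t(y,z)\le Ch^{-d}e^{-ch/\e^2}$.

For $t>1$, write $p_t(y,z)=\E_y\,p_1(Z_{t-1},z)$, and choose $\delta>0$ with $\|e^{-A^u}\|\le1-2\delta$. By Duhamel's formula and the martingale inequality,
\[
|Z^u_{t-1}|\ge|e^{-(t-1)A^u}Z_{t-1}^u|\ge1-\delta
\]
with probability $1-O(e^{-c/\e^2})$. On this event $|e^{-A}z-Z_{t-1}|\ge\delta$. So \eqref{eq:gauss} gives $p_t(y,z)=O(e^{-c/\e^2})$.
\end{proof}

Fix $T\in[T_*,L^2]$ and $y\in F$. Let $\mathbf n=(y^u,0)$ be the outer normal, and put
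\[
v=\langle A^uy^u,y^u\rangle,\qquad a_{\mathbf n}=\langle a(y)\mathbf n,\mathbf n\rangle,\qquad \ell=e^{-L^2},\qquad z=y-\ell\mathbf n .
\]
The exit density is the flux of the killed density: $\pi(T,y)=-\frac12\e^2a_{\mathbf n}\,\partial_{\mathbf n}q_T(x,y)$. Since $q_T(x,y)=0$, the boundary version of \eqref{eq:schauder} yields
\begin{equation}\label{eq:flux}
\pi(T,y)=\frac{\e^2a_{\mathbf n}}{2\ell}\,q_T(x,z)+O(\e^{-C}\ell).
\end{equation}

The forward equation for $q$ has the form $\partial_tq=\hat{\mathcal L}q+\hat cq$. Here $\hat c$ is bounded, and $\hat{\mathcal L}$ generates a diffusion $\hat Z$ with drift $-A\hat Z+O(\e^2)$ and diffusion matrix $\e^2a$. Start $\hat Z$ at $z$, and let $\hat\tau$ be its exit time from $Q$. By the Feynman--Kac formula,
\begin{equation}\label{eq:FK}
q_T(x,z)=(1+O(h))\,\E\big[q_{T-h}(x,\hat Z_h);\ \hat\tau>h\big].
\end{equation}
The event
\[
\mathcal A=\Big\{\sup_{t\le h}|\hat Z_t-y+tAy|\le\e h^{1/2}L^2\Big\}
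\]
has probability $1-O(e^{-cL^4})$. Since $\e h^{1/2}L^2=o(h)$, on $\mathcal A$ the path stays within $C_1h$ of $y$ up to time $h$, and $|\hat Z_h^u|\le1-c_1h$, for suitable constants $c_1,C_1$. By Lemma~\ref{lem:killing}, Lemma~\ref{lem:density} and \eqref{eq:G-stable}, the last two applied with $T_*/2$, we have on $\mathcal A$
\[
q_{T-h}(x,\hat Z_h)=(1+O(\e^{1/3}))\,G(x,T,y)+O(e^{-cL^3}).
\]
Both $q_{T-h}$ and $G$ are $O(\e^{-d})$, so \eqref{eq:FK} becomes
\begin{equation}\label{eq:layer}
q_T(x,z)=(1+O(\e^{1/3}))\,G(x,T,y)\,\Pp(\hat\tau>h)+O(e^{-cL^3}).
\end{equation}

To find $\Pp(\hat\tau>h)$, consider $\rho_t=1-|\hat Z_t^u|$. While $\hat Z$ is within $2C_1h$ of $y$, this process has drift $v(1+O(h))$, and its quadratic variation grows at the rate $\e^2a_{\mathbf n}(1+O(h))$. Let
\[
\vartheta_\pm=(1\pm Ch)\frac{2v}{\e^2a_{\mathbf n}}
\]
with $C$ large. Stop the process at the first of the times $h$, $\hat\tau$, and the exit time from the ball of radius $2C_1h$ around $y$. Then $1-e^{-\vartheta_+\rho_t}$ is a supermartingale, $1-e^{-\vartheta_-\rho_t}$ is a submartingale, and both take values in $[0,1]$. On $\mathcal A$, their terminal values differ from $\ONE_{\{\hat\tau>h\}}$ by $O(e^{-ch/\e^2})$. Since $\rho_0=\ell$, optional stopping gives
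\[
\Pp(\hat\tau>h)=(1+O(h))\,\frac{2v\ell}{\e^2a_{\mathbf n}}+O(e^{-cL^4}).
\]
We substitute this into \eqref{eq:layer} and then into \eqref{eq:flux}. Both $\ell$ and $\ell^{-1}e^{-cL^3}$ are $O(\e^\infty)$, so we obtain \eqref{eq:goal}. \qed

\section{Proof of Proposition \ref{prop:volumes}}\label{sec:volumes}

We use three facts about definable sets.

\smallskip
\emph{Growth} \cite{Mil94}. A definable function of one variable $\e$ either vanishes for all small $\e>0$ or is equivalent to $c\,\e^q$ with $c\ne0$, $q\in\R$. We call $q$ its \emph{order}, and assign the order $+\infty$ in the first case.

\smallskip
\emph{Cell decomposition} (\cite{Dri98}; the structure is o-minimal by \cite{Mil94}). Any finite cover of $\R^m\times\R$ by definable sets is refined by a finite partition into cells. This means that $\R^m$ is split into finitely many definable bases, and the cylinder over each base is cut into graphs and bands by finitely many ordered definable functions, the \emph{walls}.

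\smallskip
\emph{Preparation} (\cite{DS02}, see also \cite{LR97}). Let $\phi_0,\dots,\phi_l$ be definable functions on $\R^m\times\R$, and let $\delta>0$. There is a finite partition into cells on each of which
\begin{equation}\label{eq:prep}
\phi_j(x,y)=a_j(x)\,|y-\vartheta(x)|^{q_j}\,u_j(x,y),\qquad |u_j-1|<\delta,\qquad y\ne\vartheta(x).
\end{equation}
Here the \emph{center} $\vartheta$ and the coefficients $a_j$ are definable, and $q_j\in\R$. They all depend on the cell.

\smallskip
Call a function \emph{elementary} if it is a finite sum of products
\begin{equation}\label{eq:elementary}\phi_0\log\phi_1\cdots\log\phi_l
\end{equation}
with definable $\phi_0\ge0$ and $\phi_1,\dots,\phi_l\ge e$. If $\phi\ge1$ is definable, then $\log\phi$ is elementary, because the logarithm is definable on $[1,e]$. Call $F$ \emph{almost elementary} if for every $\delta>0$ there is an elementary $\tilde F$ with $e^{-\delta}\tilde F\le F\le e^{\delta}\tilde F$ everywhere. Both classes are closed under sums and products.

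\begin{lemma}\label{lem:integration}
Let $F(x,y)$ be a bounded, measurable, almost elementary function on $\R^m\times\R$ that vanishes for $|y|>1$. Then $\int F(x,y)\,dy$ is almost elementary.
\end{lemma}

\begin{proof}
It suffices to treat one product \eqref{eq:elementary}, bounded and vanishing for $|y|>1$. Prepare its factors as in \eqref{eq:prep}, with $\delta$ small. Graphs do not contribute to the integral. On a band, we only need to consider those $x$ with $a_0(x)>0$, and for these the fiber is a bounded interval. Substitute $|y-\vartheta(x)|=e^s$. Since $\log\phi_j\ge1$, dropping the factors $u_j$ changes the integral by a factor $1+O(\delta)$. What is left is $a_0(x)$ times the finite integral
\[
\mathcal I=\int_{s_0}^{s_1}e^{qs}\prod_{j=1}^l\Lambda_j(s)\,ds,\qquad q=q_0+1,\qquad \Lambda_j(s)=\log a_j(x)+q_js\ge\tfrac12 .
\]
Here $-\infty\le s_0<s_1<\infty$, and $e^{s_0}$, $e^{s_1}$ are definable functions of $x$. We show that $\mathcal I$ is almost elementary.

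If $q=0$, then $s_0$ is finite. Writing $\Lambda_j(s)$ as a convex combination of its values at the endpoints, we see that $\mathcal I$ is a polynomial with nonnegative coefficients in $s_1-s_0$, $\Lambda_j(s_0)$ and $\Lambda_j(s_1)$. Each of these is the logarithm of a definable function that is at least $1$. So $\mathcal I$ is elementary.

If $q\ne0$, let $s_*$ be the endpoint at which $e^{qs}$ is largest. It is finite because $\mathcal I$ is. Put $S=s_1-s_0\in(0,\infty]$ and $z_j=1/\Lambda_j(s_*)\in[0,2]$. With $q_j'=\pm q_j$,
\begin{gather*}
\mathcal I=e^{qs_*}(1-e^{-S})\,\Phi(e^{-S},z)\prod_j\Lambda_j(s_*),\\
\Phi(e^{-S},z)=\frac1{1-e^{-S}}\int_0^Se^{-|q|t}\prod_j(1+q_j'z_jt)\,dt .
\end{gather*}
All factors except $\Phi$ are elementary. The function $\Phi$ extends continuously to $[0,1]\times[0,2]^l$. For the parameters that occur, the factors $1+q_j'z_jt$ are positive on $[0,S)$, and they are at least $1/2$ for $t$ below a fixed constant. So $\Phi\ge c$ for these parameters, and $\Phi$ is within a factor $e^{\pm\delta}$ of a positive function that is constant on the cubes of a fine grid. The condition that $z_j$ lies in a given interval means that the definable function $e^{\Lambda_j(s_*)}$ lies in another interval. Hence this step function is a definable function of $x$.
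\end{proof}

The volume in Proposition~\ref{prop:volumes} equals
\[
R^N\int\ONE_{\{|\zeta|\le1,\ R\zeta\in K\}}\,d\zeta .
\]
Applying Lemma~\ref{lem:integration} $N$ times, we see that it is an almost elementary function of $R$ and the parameters of $K$.

\medskip
\noindent\emph{Proof of} (a). As functions of $\e$, the factor $\phi_0$ in \eqref{eq:elementary} is eventually zero or regular, and each $\log\phi_j$ either has a positive limit or is equivalent to $cL$. So an elementary function of $\e$ is eventually zero or regular. The same is then true for an almost elementary function.

\medskip
\noindent\emph{Proof of} (b). Let $\phi(\e,R)\ge0$ be definable, and prepare it with respect to $R$. For small $\e$, each wall and each center is either bounded or exceeds $\e^{-2c}$ in absolute value, for some $c>0$. Hence, for every large $R_0$, the region $\{R_0\le R\le\e^{-c}\}$ with $\e$ small lies in a single band. In this region $|R-\vartheta(\e)|$ is comparable either to $R$ or to $|\vartheta(\e)|$. So \eqref{eq:prep} gives $\phi(\e,R)\le CR^C\phi(\e,R_0)$. If $\phi\ge e$, this implies the same inequality for $\log\phi$. The inequality passes to finite sums and products, and hence to $V$.

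\medskip
\noindent\emph{Proof of} (c). Along the curves in question, the logarithms in \eqref{eq:elementary} lie between $1$ and $CL$. So the limit in (c) is the minimum of the orders of finitely many definable functions along these curves. Treating $R$ as one more parameter, we reduce (c) to the following claim: for a definable $\phi(\e,r_1,\dots,r_m)$, the order of $\phi(\e,\e^{\alpha_1},\dots,\e^{\alpha_m})$ is a piecewise affine function $\ord\phi$ of $\alpha$. Applied to $\max(\pm\phi,0)$, the claim also shows that the eventual sign is constant on the pieces of a finite polyhedral partition.

We use induction on $m$, the case $m=0$ being trivial. Prepare $\phi$ with respect to $r_m$. Apply the induction hypothesis to all walls, centers and coefficients, extended by zero, and to the indicators of the bases. This splits the space of $\alpha'=(\alpha_1,\dots,\alpha_{m-1})$ into polyhedra, on each of which the base is fixed and all these functions have constant signs and affine or infinite orders. Cut the cylinder over such a polyhedron by the graphs of the finite orders of the walls and centers.

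Off the graphs, $\e^{\alpha_m}$ is much larger or much smaller than the absolute value of each wall and center. So on each piece the curve eventually lies in a fixed band, and \eqref{eq:prep} gives
\[
\ord\phi=\ord a+q\min(\alpha_m,\ord\vartheta),
\]
where $a$ and $q$ are the coefficient and exponent for that band. On a graph, $\alpha_m$ is an affine function of $\alpha'$, so $\e^{\alpha_m}$ is a fixed monomial in $\e,\e^{\alpha_1},\dots,\e^{\alpha_{m-1}}$. We substitute this monomial into $\phi$ and use the induction hypothesis again. \qed

\section{Rare transitions in specific networks}\label{sec:networks}

Formulas \eqref{eq:recursion} and \eqref{eq:two-sided} reduce the computation of exponents to a finite-dimensional problem. We solve it for a class of networks common in applications, exhibit the logarithmic factor, and give a global result for gradient flows. No analyticity is used in the first two parts.

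\subsection{Chains along invariant hypersurfaces}

Let $A_i=\diag(\lambda_i^1,\dots,\lambda_i^d)$, where we now allow the coordinates to be numbered in any order. Suppose that for some $m\le d$:
\begin{itemize}
\item[(i)] $\lambda_i^j<0$ for all $i$ and all $j>m$;
\item[(ii)] for $i<n$ and $j\le m$, the component $g_i^j(y)$ equals $y^j$ times a positive continuous function on $\Sigma_i$;
\item[(iii)] for each $i$, there are an unstable index $j_i$ and a sign $\varsigma_i$ such that $\Sigma_i\subset\{\varsigma_iy^{j_i}>0\}$ is a neighborhood of $\varsigma_i\mathbf e_{j_i}$ in $\partial_+Q_i$, where $\mathbf e_j$ are the coordinate vectors.
\end{itemize}

Every planar chain of saddles, with small sets $\Sigma_i$ around the connections, has this form with $m=2$. One gives the unstable coordinate of each box the index of the stable coordinate of the previous box, and chooses the signs of the coordinates successively.

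Another example is a Lotka--Volterra type system $\dot x^j=x^jF^j(x)$ with radially stable equilibria on the coordinate axes and connections in the coordinate planes, provided that the charts respect the invariant hyperplanes. Here $m=d-1$, and the radial coordinate comes last. On a connection from the $k$-th axis to the $l$-th one, $x^k$ inherits the index that $x^l$ had. The unstable manifolds may have any dimension, and the chain may leave along any unstable axis.

For $j\le m$, let $x_\e^j=c_j\e^{\alpha_0^j}$, where $\alpha_0^j\in[0,1]$, and $c_j\ne0$ if $\alpha_0^j<1$. We observe
\[
t_i=\frac{T_i}{L},\qquad \alpha_i^j=\min\Big(1,\ \frac1L\log\frac1{|Y_i^j|}\Big)\quad(j\le m,\ j\ne j_i),
\]
and set $\alpha_i^{j_i}=0$. Let $\mathcal O$ be the set of $(t,\alpha)$ with all $t_i>0$ and $\alpha_i^j\in(0,1]$ for $j\ne j_i$. Call a point of $\mathcal O$ \emph{admissible} if it meets two conditions. First, for all $1\le i\le n$ and $j\le m$,
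\begin{equation}\label{eq:admissible}
\begin{aligned}
\alpha_{i-1}^j&=\min(1,\ \alpha_i^j+\lambda_i^jt_i)&&\text{if }\lambda_i^j>0,\\
\alpha_i^j&=\min(1,\ \alpha_{i-1}^j-\lambda_i^jt_i)&&\text{if }\lambda_i^j<0 .
\end{aligned}
\end{equation}
Second, there are signs $\varsigma_i^j$, $0\le i\le n$, such that $\varsigma_0^j$ is the sign of $c_j$ when $\alpha_0^j<1$, $\varsigma_i^{j_i}=\varsigma_i$, and $\varsigma_i^j=\varsigma_{i-1}^j$ whenever the minimum in \eqref{eq:admissible} is less than $1$.

\begin{theorem}\label{thm:action}
On the event that $X$ follows the chain, $(t,\alpha)$ satisfies the large deviation lower bound for relatively open subsets of $\mathcal O$ and the upper bound for compact subsets of $\mathcal O$, with speed $L$. The rate function is
\[
I(t,\alpha)=\sum_{(i,j):\ \lambda_i^j>0}\big(\alpha_i^j+\lambda_i^jt_i-1\big)_+
\]
at admissible points, and $+\infty$ elsewhere.
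\end{theorem}

\begin{proof}
It suffices to estimate the probabilities of small neighborhoods of a point of $\mathcal O$. By \eqref{eq:kicks} and \eqref{eq:two-sided}, we may estimate volumes instead: among $|\xi|\le L+1$ for the upper bound, and among bounded $\xi$ for the lower bound. In coordinates, \eqref{eq:recursion} reads
\begin{equation}\label{eq:coordinates}
\begin{aligned}
w_i^j=e^{-\lambda_i^jT_i}y_i^j&=x_i^j+\e\xi_i^j&&\text{if }\lambda_i^j>0,\\
y_i^j&=e^{\lambda_i^jT_i}x_i^j+\e\xi_i^j&&\text{if }\lambda_i^j<0 .
\end{aligned}
\end{equation}
For $i\ge2$ and $j\le m$, the ratio $x_i^j/y_{i-1}^j$ lies between two positive constants.

\emph{Upper bound.} Consider a sequence $\e\downarrow0$ and kicks $|\xi|\le L+1$ for which $(t,\alpha)$ converges in $\mathcal O$. Passing to a subsequence, we may assume that the signs of all $y_i^j$ are constant. Taking logarithms in \eqref{eq:coordinates}, we see that the limit is admissible. So a non-admissible point has a neighborhood of probability $O(\e^\infty)$.

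In the $\delta$-neighborhood of an admissible point, we have $|w_i^j|\le\e^{\alpha_i^j+\lambda_i^jt_i-C\delta}$ for unstable $j$. Given the kicks in the earlier boxes, this confines $\xi_i^j$ to an interval of length at most $2\e^{\alpha_i^j+\lambda_i^jt_i-1-C\delta}$. Every coordinate of $\xi$ is also confined to $[-L-1,L+1]$. By Fubini's theorem, the volume is at most $CL^{nd}\e^{I-C\delta}$.

\emph{Lower bound.} Fix an admissible point and the corresponding signs. We choose the kicks box by box so that $T_i=t_iL+O(1)$ and, for $j\le m$,
\begin{equation}\label{eq:induction}
y_i^j=\varsigma_i^j\e^{\alpha_i^j}e^{O(1)}\quad\text{if }\alpha_i^j<1,\qquad\quad y_i^j=O(\e)\quad\text{if }\alpha_i^j=1 .
\end{equation}
Suppose that $x_i$ satisfies \eqref{eq:induction} with the index $i-1$, as $x_1$ does. If $\lambda_i^j>0$ and $\alpha_{i-1}^j=1$, we require
\[
\varsigma_i^jw_i^j\in\e^{\alpha_i^j+\lambda_i^jt_i}\,[1,2].
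\]
This selects an interval of values of $\xi_i^j$ of length $\e^{\alpha_i^j+\lambda_i^jt_i-1}$. The interval is bounded uniformly in $\e$, because $x_i^j=O(\e)$ and $\alpha_i^j+\lambda_i^jt_i\ge1$. All other $\xi_i^j$ range over $[-1,1]$.

By \eqref{eq:admissible}, we then have $\varsigma_i^jw_i^j\asymp\e^{\alpha_i^j+\lambda_i^jt_i}$ for every unstable $j$. Since $\alpha_i^{j_i}=0$ and the other $\alpha_i^j$ are positive, $T_i=t_iL+O(1)$. Now \eqref{eq:coordinates} gives \eqref{eq:induction}, and $y_i\to\varsigma_i\mathbf e_{j_i}$, so that $y_i\in\Sigma_i$ for small $\e$. The chosen set of kicks is bounded and has volume at least $\e^{I}$.
\end{proof}

For instance, take a planar saddle with eigenvalues $\lambda$ and $-\mu$, where $\mu<\lambda$, and start on its stable manifold. A turn to the opposite side at the next saddle requires $\mu t_1\ge1$, at the cost $\lambda t_1-1$. The minimal cost $\lambda/\mu-1$ is the exponent predicted in \cite{BPG18} and established in \cite{BCPG22}.

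\subsection{Logarithmic factors}

Take a smooth planar field with a saddle $p$ whose eigenvalues are $1$ and $-\mu<-1$. Let one branch of its unstable manifold be a homoclinic loop, and let the other converge to a stable node $q$. Let the field be linear and diagonal near $p$ and $q$. Add a third coordinate with $\dot z=\phi z$, where $\phi$ is a smooth function on the plane equal to $-\nu<0$ near $p$ and to $1$ near $q$. Both equilibria in $\R^3$ have one-dimensional unstable manifolds.

Fix $N\ge1$ with $N\nu<1$. Using Remark~\ref{rem:boxes}, form a chain of $N$ boxes at $p$ and one box at $q$. The first $N-1$ exits are along the loop, the $N$-th is towards $q$, and the last is along the negative $z$-axis. Each $\Sigma_i$ is a small neighborhood of the corresponding point of the unstable manifold. Start above $p$, at $x_\e=(0,0,1/2)$.

\begin{proposition}\label{prop:log}
The probability that $X$ follows this chain is bounded above and below by positive multiples of $\e^{1/\nu-N}(\log\e^{-1})^{N-1}$.
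\end{proposition}

\begin{proof}
The transition maps act on the planar coordinates independently of $z$, and multiply $z$ by a positive function. Let $|\xi|\le R$, where $1\le R\le L+1$, and suppose that $\xi$ produces a record. In the boxes at $p$, we have $e^{-T_i}=|w_i|$, so the planar stable coordinate of $y_i$ is at most $|w_i|^\mu+R\e$ in absolute value. Since $\mu>1$ and the loop lies in the stable manifold, induction gives $|w_i|\le CR\e$ for all $i\le N$. Following the $z$-coordinate through the boxes, we find
\begin{equation}\label{eq:z}
w_{N+1}=\vartheta\prod_{i=1}^N|w_i|^\nu+O(\e|\xi|),\qquad c\le\vartheta\le C .
\end{equation}
For $i\le N$, we replace $\xi_i^u$ by $v_i=w_i/\e$, which preserves volume. Put $\eta=\e^{1/\nu-N}$. The last exit requires $w_{N+1}<0$, and hence $\prod|v_i|\le(CR)^{1/\nu}\eta$. As $s\downarrow0$,
\[
\Leb\Big\{v\in[0,1]^N:\prod v_i\le s\Big\}\asymp s\,(\log s^{-1})^{N-1}.
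\]
So $V(\e,R)\le CR^C\eta L^{N-1}$.

Conversely, fix a small $\delta>0$. Take all stable kicks in $[-\delta,\delta]$, take $v_i\in[-1,1]$ of the required signs with $\prod|v_i|\le\delta\eta$, and take $\xi^u_{N+1}\in[-2,-1]$. These kicks are bounded. The $z$-coordinate of $x_{N+1}$ is $O((\delta^\nu+\delta)\e)$, so $w_{N+1}\asymp-\e$. All the $T_i$ tend to infinity, so $y_i\in\Sigma_i$ for small $\e$. Thus $V(\e,R)\ge c\,\eta L^{N-1}$ for some fixed $R$. Now apply \eqref{eq:two-sided}.
\end{proof}

To change its sign, $z$ must first contract to the level of the noise, which requires a total delay of $(1/\nu-N)L$ near $p$. The delay can be distributed among the $N$ visits in any way at the same cost, and $L^{N-1}$ is the volume of the simplex of these choices. The tie arises because the same saddle is visited repeatedly, so it needs no relation between the eigenvalues.

\subsection{Gradient flows}

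Let $b=-\nabla U$, where $U$ is a real analytic Morse function on $\R^d$ with bounded Hessian and finitely many critical points, and $U(x)\to\infty$ as $|x|\to\infty$. Suppose that $b$ is analytically linearizable at each critical point that is not a local minimum. We do not assume the Morse--Smale condition. Surround each local minimum by a small compact forward invariant neighborhood contained in its basin, and call these neighborhoods \emph{wells}.

\begin{corollary}\label{cor:gradient}
For every initial point and every well, the probability that $X$ reaches this well before all the others is either $O(\e^\infty)$ or equivalent to $c_*\e^\theta(\log\e^{-1})^k$.
\end{corollary}

\begin{proof}
Let $K$ be a compact definable set, initially the starting point. The orbit of each $z\in K$ converges to a critical point $p$ with $U(p)\le U(z)$.

If $p$ is a local minimum, choose a closed ball around $z$ inside its basin. From this ball, the well of $p$ is reached first with probability $1-O(\e^\infty)$.

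Otherwise, use Remark~\ref{rem:boxes} to choose an analytic box $(D,f)$ at $p$ with diagonal $A$, such that $z\in D$ and $f(z)^u=0$. It is a backward image of a small box, so it does not meet the forward invariant wells. For small $\delta$, we have $U<U(p)$ on the compact definable set $K'=f^{-1}\{|y^u|=1,\ |y^s|\le\delta\}$. By \eqref{eq:recursion} and \eqref{eq:kicks}, from a small closed ball around $z$ the process leaves $D$ through $K'$ with probability $1-O(\e^\infty)$.

Cover $K$ by finitely many of these balls, split it into disjoint definable pieces subordinate to the cover, and repeat the construction for each of the sets $K'$. The critical values strictly decrease along each branch of the resulting tree, so the tree is finite. If the initial point lies in a basin, there is nothing to prove. Otherwise, up to $O(\e^\infty)$, the probability in question is a finite sum of probabilities of tame events for chains satisfying (A). Theorem~\ref{thm:main} completes the proof.
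\end{proof}

\end{document}
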